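\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\Lie{{\mathscr L}ie}
\def\sP{{\mathscr P}}
\def\sG{{\mathscr G}}
\def\cR{{\mathcal R}}
\def\Z{{\mathbb Z}}
\def\brkone{[\cdot,\cdot]}
\def\brktwo{\langle\cdot,\cdot\rangle}
\def\brk{\{\cdot,\cdot\}}
\def\ad{\operatorname{ad}}
\def\Sym{\operatorname{Sym}}
\def\dep{\operatorname{depth}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Feigin's rank formulas]{A short proof of the rank formulas for free algebras with two compatible brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lie_2(n)$ and $\sP_2(n)$ be the multilinear parts of the free Lie and Poisson algebras with two compatible brackets on $n$ letters. We give a short elementary proof of Liu's theorem, conjectured by Feigin, that over any commutative ring these modules are free of ranks $n^{n-1}$ and $(n+1)^{n-1}$. The idea is to give each letter its own linear combination of the two brackets. Spanning then follows from the ordinary Jacobi identity, and independence from grafting rooted trees.
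\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a commutative ring with $1$. By a {\it Lie bracket} on an $R$-module we mean a bilinear operation with
\[
[a,b]+[b,a]=0,\qquad \sum_{\rm cyc}[a,[b,c]]=0,
\]
the sum being over the three cyclic permutations of $a,b,c$. Two Lie brackets $\brkone$ and $\brktwo$ are {\it compatible} if all their linear combinations are Lie brackets. This amounts to one more identity,
\[
\sum_{\rm cyc}\bigl([a,\langle b,c\rangle]+\langle a,[b,c]\rangle\bigr)=0.
\]
We call a module with such a pair of brackets a {\it $\Lie_2$-algebra}. If it also has a commutative associative product, and both brackets are derivations of this product in each argument, we call it a {\it $\sP_2$-algebra}.

Let $L$ be the free $\Lie_2$-algebra on the alphabet $X=\{x_1<\dots<x_n\}$, where $n\ge1$. For nonempty $Y\subseteq X$, let $L(Y)$ be the span of the monomials that use each letter of $Y$ once and no other letter. The {\it multilinear part} of $L$ is $\Lie_2(n)=L(X)$. In the same way, $\sP_2(n)$ denotes the multilinear part of the free $\sP_2$-algebra on $X$. The following ranks were conjectured by B.~Feigin. They were established by Liu \cite{liu} for every $R$, and independently by Dotsenko and Khoroshkin \cite{dk1} for fields of characteristic zero.

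\begin{thm}\label{main1}
For every $R$, the $R$-module $\Lie_2(n)$ is free, and its rank is $n^{n-1}$.
\end{thm}

\begin{thm}\label{main2}
For every $R$, the $R$-module $\sP_2(n)$ is free, and its rank is $(n+1)^{n-1}$.
\end{thm}

Our purpose is to give a short proof. We choose distinct scalars $t_1,\dots,t_n$ and attach to the letter $x_i$ the Lie bracket $t_i\brkone-\brktwo$. Any two of these $n$ brackets determine the original pair, and this lets us compute with one Lie bracket at a time. The only results we quote are the structure theorem for finitely generated abelian groups and Cayley's formula, which says that there are $n^{n-2}$ trees, and so $n^{n-1}$ rooted trees, on $n$ labeled vertices \cite[Proposition 5.3.2]{ec2}.

The paper is organized as follows. In Section \ref{span} we attach an element of $\Lie_2(n)$ to each rooted tree and show that these elements span. In Section \ref{indep} we show that they are independent. Section \ref{proof1} removes the need for the scalars $t_i$ and finishes the proof of Theorem \ref{main1}, from which Section \ref{proof2} deduces Theorem \ref{main2}. Section \ref{more} is not needed for either theorem. It shows that Liu's monomial bases can be obtained from the same construction. We end with some questions in Section \ref{questions}.

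Let us compare this with earlier proofs. Liu \cite{liu} obtains a spanning set from a rewriting algorithm, whose termination takes nested inductions, and proves independence using a pairing with two-colored graphs and two partial orders on trees. Dotsenko and Khoroshkin \cite{dk1} invert a generating series by means of Koszul duality for operads. A gap in their proof of Koszulness was noted in \cite{str} and repaired in \cite{dk2}. Gonz\'alez D'Le\'on and Wachs \cite{gw} use shellability of the poset of weighted partitions. The shortest earlier route known to us starts from the quadratic Gr\"obner basis in Dotsenko \cite[Section 3]{dot}, and so rests on Gr\"obner theory for shuffle operads and on Koszul duality. None of these tools is used here.

Several of our ingredients are known. Rooted trees already index Liu's bases, and her pairing also expands a bracket monomial as a sum of trees. The grafting product and its associator are taken from Chapoton and Livernet \cite{cl}, who use them to describe free pre-Lie algebras. Parallels between pre-Lie algebras and $\Lie_2$-algebras appear in \cite{dk1,dot,gw}. Lemma \ref{model} is a tree version of the familiar compatible brackets $aWb-bWa$ on matrices. The reordering step in Proposition \ref{spans} is the easy half of the Poincar\'e--Birkhoff--Witt theorem. The decomposition \eqref{decomp} is in both \cite{dk1} and \cite{liu}, and we derive it from the classical Lie--Poisson bracket. What we believe to be new is the use of a different bracket for each letter, and the resulting isomorphism between $\Lie_2(n)$ and the span of rooted trees.

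\section{A basis candidate from rooted trees}\label{span}

In this section we assume that
\begin{equation}\label{hyp}
\text{$t_1,\dots,t_n\in R$ are given, and $t_i-t_j$ is invertible whenever $i\ne j$.}
\end{equation}
Every infinite field contains such elements. In any $\Lie_2$-algebra, put
\[
\{a,b\}_i=t_i[a,b]-\langle a,b\rangle .
\]
By compatibility, each $\brk_i$ is a Lie bracket. For $i\neq j$ we have
\begin{equation}\label{interp}
[a,b]=\frac{\{a,b\}_i+\{b,a\}_j}{t_i-t_j},\qquad
\langle a,b\rangle=\frac{t_j\{a,b\}_i+t_i\{b,a\}_j}{t_i-t_j}.
\end{equation}

\begin{defn}
Let $\cR(Y)$ be the set of rooted trees with vertex set $Y\subseteq X$. We write $r(T)=i$ if the root of $T$ is $x_i$. Deleting the root leaves the {\it branches} $T_1,\dots,T_k$ of $T$, each rooted at a child of $x_i$. We list them in increasing order of their largest letters. With the notation
\[
c_i(a_1,\dots,a_k)=\{\cdots\{\{x_i,a_1\}_i,a_2\}_i\cdots,a_k\}_i ,
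\]
which means $x_i$ when $k=0$, we define recursively
\[
b_T=c_i(b_{T_1},\dots,b_{T_k})\in L(Y).
\]
\end{defn}

\begin{ex}\label{ex3}
Let $n=3$. Let $P$ be the path $x_1,x_2,x_3$ rooted at $x_1$, and let $V$ be the tree whose root $x_1$ has two children. Then
\[
b_P=\{x_1,\{x_2,x_3\}_2\}_1,\qquad b_V=\{\{x_1,x_2\}_1,x_3\}_1 .
\]
\end{ex}

\begin{prop}\label{spans}
Under \eqref{hyp}, the elements $b_T$ with $T\in\cR(Y)$ span $L(Y)$.
\end{prop}

\begin{proof}
We use induction on $|Y|$, the case $|Y|=1$ being clear. Let $|Y|>1$. Call $c_i(a_1,\dots,a_k)$ a {\it comb of length $k$} if $a_s\in L(Y_s)$ for each $s$, where $\{x_i\},Y_1,\dots,Y_k$ partition $Y$.

First, combs span $L(Y)$. By induction, $L(Y)$ is spanned by the elements $[b_S,b_U]$ and $\langle b_S,b_U\rangle$, where the vertex sets of $S$ and $U$ partition $Y$. Let $i=r(S)$ and $j=r(U)$. By \eqref{interp}, both elements are linear combinations of $\{b_S,b_U\}_i$ and $\{b_U,b_S\}_j$, and these are combs.

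Next we show, by induction on its length $k$, that each comb lies in the span of the $b_T$. The Jacobi identity for $\brk_i$ gives
\[
c_i(\dots,a,a',\dots)-c_i(\dots,a',a,\dots)=c_i(\dots,\{a,a'\}_i,\dots).
\]
So permuting the arguments changes a comb by a sum of shorter combs, and we may assume $\max Y_1<\dots<\max Y_k$. By the induction on $|Y|$, each $a_s$ is a linear combination of elements $b_{T_s}$ with $T_s\in\cR(Y_s)$. The comb is then a linear combination of elements $c_i(b_{T_1},\dots,b_{T_k})$, each of which is a $b_T$.
\end{proof}

\section{Grafting and independence}\label{indep}

To prove independence, we map $L$ to a $\Lie_2$-algebra whose basis consists of rooted trees.

\begin{defn}
Let $A$ be the free $R$-module on all rooted trees whose vertex sets are nonempty subsets of $X$. Suppose $S$ and $U$ are disjoint rooted trees and $v$ is a vertex of $S$. Let $S\circ_vU$ be the tree obtained by making the root of $U$ a child of $v$. Its root is that of $S$. The {\it grafting product} on $A$ is given by
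\[
S\circ U=\sum_{v\in S}S\circ_vU
\]
for disjoint trees, and by $S\circ U=0$ if $S$ and $U$ share a vertex.
\end{defn}

\begin{lem}\label{model}
For any ring $R$ and any $w\in R^n$, the formula
\[
[S,U]^w=w_{r(U)}\,S\circ U-w_{r(S)}\,U\circ S
\]
defines a Lie bracket on $A$. Any two of these brackets are compatible.
\end{lem}

\begin{proof}
The bracket is the commutator of the product $S*U=w_{r(U)}\,S\circ U$, so it is antisymmetric. Let $\alpha(S,T,U)=(S*T)*U-S*(T*U)$. This is zero unless the three trees are pairwise disjoint. If they are, the terms in which $U$ is attached to a vertex of $T$ cancel, leaving
\[
\alpha(S,T,U)=w_{r(T)}w_{r(U)}\sum_{u,v\in S}(S\circ_uT)\circ_vU .
\]
This is symmetric in $T$ and $U$. Expanding the commutators gives
\[
\sum_{\rm cyc}[S,[T,U]^w]^w=\sum_{\rm cyc}\bigl(\alpha(S,U,T)-\alpha(S,T,U)\bigr)=0 .
\]
Compatibility holds because $\brkone^w$ is linear in $w$.
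\end{proof}

\begin{prop}\label{independent}
Under \eqref{hyp}, the elements $b_T$ with $T\in\cR(X)$ are linearly independent.
\end{prop}

\begin{proof}
Make $A$ a $\Lie_2$-algebra by taking $w=(1,\dots,1)$ for $\brkone$ and $w=(t_1,\dots,t_n)$ for $\brktwo$. Let $\varphi:L\to A$ be the homomorphism that sends each letter to the corresponding one-vertex tree. The bracket $\brk_i$ on $A$ has $w=(t_i-t_1,\dots,t_i-t_n)$, whose $i$th entry is zero. Hence
\begin{equation}\label{key}
\{S,U\}_i=(t_i-t_j)\,S\circ U\qquad\text{if $r(S)=i$ and $r(U)=j$.}
\end{equation}

The {\it depth} of a vertex is its distance from the root. Let $h(T)$ be the sum of the depths of the vertices of $T$. We claim that $\varphi(b_T)$ is an invertible multiple of $T$, plus a linear combination of trees that have the same vertex set and root as $T$ and a larger value of $h$.

This is clear if $T$ has one vertex. Otherwise, let $U$ be the last branch of $T$ and let $S$ be the rest of $T$. Put $i=r(S)$ and $j=r(U)$, so that $b_T=\{b_S,b_U\}_i$. By induction and \eqref{key},
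\[
\varphi(b_T)=(t_i-t_j)\,\varphi(b_S)\circ\varphi(b_U).
\]
For $S'$ occurring in $\varphi(b_S)$, $U'$ occurring in $\varphi(b_U)$ and $v\in S'$, we have
\[
h(S'\circ_vU')=h(S')+h(U')+|U|\,(1+\dep v),
\]
where $|U|$ is the number of vertices of $U$. The minimum is attained only at $S'=S$, $U'=U$ and $v=x_i$, which gives the tree $T$. This proves the claim.

So if $\cR(X)$ is listed in order of increasing $h$, the matrix of the elements $\varphi(b_T)$ is triangular with invertible diagonal entries.
\end{proof}

\begin{ex}
In Example \ref{ex3} we have $h(V)=2$ and $h(P)=3$, and
\[
\varphi(b_V)=(t_1-t_2)(t_1-t_3)(V+P),\qquad \varphi(b_P)=(t_1-t_2)(t_2-t_3)P .
\]
\end{ex}

\section{The proof of Theorem \ref{main1}}\label{proof1}

\begin{proof}[Proof of Theorem \ref{main1}]
By Propositions \ref{spans} and \ref{independent} and Cayley's formula, $\Lie_2(n)$ has dimension $n^{n-1}$ over every infinite field.

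The identities defining a $\Lie_2$-algebra are multilinear and have integer coefficients. So $\Lie_2(n)$ is presented by its finitely many monomials and by a list of integer relations that does not depend on $R$. In other words, $\Lie_2(n)=R\otimes_\Z M$, where the finitely generated abelian group $M$ is $\Lie_2(n)$ over $\Z$.

Write $M\cong\Z^d\oplus F$ with $F$ finite. Taking $R=\mathbb Q$ gives $d=n^{n-1}$. If a prime $p$ divided $|F|$, then $R\otimes M$ would have dimension greater than $d$ for an infinite field $R$ of characteristic $p$, a contradiction. So $F=0$, and $R\otimes M$ is free of rank $n^{n-1}$ for every $R$.
\end{proof}

\section{The proof of Theorem \ref{main2}}\label{proof2}

\begin{lem}\label{sym}
The free $\sP_2$-algebra on $X$ is $\Sym^+L=\bigoplus_{k\ge1}\Sym^kL$.
\end{lem}

\begin{proof}
Extend any Lie bracket $\brk$ on $L$ to $\Sym^+L$ by
\begin{equation}\label{leib}
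\{a_1\cdots a_k,\,a'_1\cdots a'_l\}=\sum_{p,q}\{a_p,a'_q\}\prod_{s\ne p}a_s\prod_{s\ne q}a'_s\qquad(a_s,a'_s\in L).
\end{equation}
The extension is antisymmetric, and each map $\ad_a=\{a,\cdot\}$ is a derivation of the product. Therefore
\[
\sum_{\rm cyc}\{a,\{b,c\}\}=(\ad_a\ad_b-\ad_b\ad_a-\ad_{\{a,b\}})(c)
\]
is a derivation in $c$, and by cyclic symmetry also in $a$ and in $b$. It vanishes for $a,b,c\in L$, so it vanishes identically. Since \eqref{leib} is linear in the bracket, the extensions of $\brkone$ and $\brktwo$ are compatible. Thus $\Sym^+L$ is a $\sP_2$-algebra, and it is generated by $X$.

A map from $X$ to a $\sP_2$-algebra $B$ extends to a homomorphism of $\Lie_2$-algebras $L\to B$, and then to a homomorphism of commutative algebras $\Sym^+L\to B$. The latter preserves both brackets, because \eqref{leib} also holds in $B$.
\end{proof}

If the product is required to have a unit, one adds $\Sym^0L=R$. This does not change the multilinear part.

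\begin{proof}[Proof of Theorem \ref{main2}]
The module $L$ is graded by the number of occurrences of each letter. Taking multilinear parts in Lemma \ref{sym} gives
\begin{equation}\label{decomp}
\sP_2(n)\cong\bigoplus L(Y_1)\otimes\dots\otimes L(Y_k),
\end{equation}
summed over the set partitions $\{Y_1,\dots,Y_k\}$ of $X$. By Theorem \ref{main1}, each $L(Y)$ is free of rank $|\cR(Y)|$. So $\sP_2(n)$ is free, and its rank is the number of forests of rooted trees on $X$. Joining all the roots to one new vertex is a bijection from these forests to the trees on $n+1$ labeled vertices, and there are $(n+1)^{n-1}$ of those.
\end{proof}

\section{Monomial bases for $\Lie_2(n)$}\label{more}

The basis $\{b_T\}$ requires \eqref{hyp}. We now use Lemma \ref{model} with other weights to recover Liu's bases, which exist over every ring. All monomials in this section are formal bracketings with no repeated letter.

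\begin{defn}[{\cite[Section 8]{liu}}]
We attach a rooted tree $\sG(m)$ to each monomial $m$. A letter gives a one-vertex tree. If $m=[m_1,m_2]$ or $m=\langle m_1,m_2\rangle$, join the roots of $\sG(m_1)$ and $\sG(m_2)$ by an edge. The new root is the smaller of these two roots in the first case, and the larger in the second.
\end{defn}

Splitting off one branch at a time shows that every rooted tree arises in this way.

\begin{thm}[{Liu \cite[Section 8]{liu}}]\label{bases}
For each $T\in\cR(X)$, choose a monomial $m_T$ with $\sG(m_T)=T$. Then the $m_T$ form a basis of $\Lie_2(n)$ over every $R$.
\end{thm}

\begin{proof}
Work over $\Z[z,z^{-1}]$. Let $\psi:L\to A$ be defined like $\varphi$, but with $w_j=z^j$ for $\brkone$ and $w_j=z^{-j}$ for $\brktwo$. Let $D$ be the operator $T\mapsto z^{r(T)}T$ on $A$.

If $m$ is not a letter, name its two factors $m_1,m_2$ so that $\sG(m)$ and $\sG(m_1)$ have the same root. Put $g_s=r(\sG(m_s))$, and let $\epsilon=\pm1$ be the sign of $g_2-g_1$. The outer bracket of $m$ then has weights $z^{\epsilon j}$. Define $\widehat m\in A$ recursively by $\widehat{x_i}=x_i$ and
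\begin{equation}\label{rec}
\widehat m=\widehat m_1\circ e_2-z^{-|g_2-g_1|}\,\widehat m_2\circ e_1,
\qquad\text{where } e_s=z^{-\epsilon g_s}D^\epsilon\,\widehat m_s .
\end{equation}
The right side is $z^{-\epsilon g_2}$ times that bracket of $\widehat m_1$ and $\widehat m_2$. So $\widehat m$ equals $\psi(m)$ up to a sign and a power of $z$.

For a rooted tree $T$, let $\sigma(T)=(n_1,-d_1,n_2,-d_2,\dots)$. Here $n_\ell$ counts the vertices of depth $\ell$, and $d_\ell$ is the sum of $|p-q|$ over the edges $x_px_q$ between depths $\ell-1$ and $\ell$. (These edge lengths are also used to grade trees in \cite{bl}.) We order such sequences lexicographically, and prove two statements by induction on $m$.
\begin{itemize}
\item[(a)] The coefficient of any tree $T$ in $\widehat m$ has degree at most $-|r(T)-r(\sG(m))|$ in $z$.
\item[(b)] The constant term of $\widehat m$ is $\sG(m)$ plus a linear combination of trees with smaller $\sigma$.
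\end{itemize}
Both hold for letters. By (a) for $m_s$, the coefficient of a tree $U$ in $e_s$ has degree at most
\begin{equation}\label{deg}
\epsilon(r(U)-g_s)-|r(U)-g_s|\le0 .
\end{equation}
Now (a) for $m$ follows from \eqref{rec} and the triangle inequality.

Only $\widehat m_1\circ e_2$ contributes to the constant term of $\widehat m$. It contributes trees $S\circ_{x_p}U$, where $S$ and $U$ occur in the constant terms of $\widehat m_1$ and $e_2$. By (a), $r(S)=g_1$. If $r(U)=g_2$, then $U$ has the same coefficient in $e_2$ as in $\widehat m_2$. Otherwise \eqref{deg} forces $\epsilon(r(U)-g_2)>0$, so that $|r(U)-g_1|>|g_2-g_1|$. We have
\[
\sigma(S\circ_{x_p}U)=\sigma(S)+\bigl(\underbrace{0,\dots,0}_{2\dep x_p},\,1,\,-|r(U)-p|,\,\sigma(U)\bigr).
\]
By (b) for $m_1$ and $m_2$, the first summand is largest only for $S=\sG(m_1)$, and the second only for $p=g_1$ and $U=\sG(m_2)$. This choice gives $\sG(m)$ with coefficient $1$, which proves (b).

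The matrix of the elements $\widehat m_T$ in the basis $\cR(X)$ thus has entries in $\Z[z^{-1}]$, and its constant term is unitriangular. So its determinant $\Delta$ has constant term $1$. Let $C$ be the square integer matrix that expresses the $m_T$ in a basis of the free abelian group $M$ of Section \ref{proof1}. Applying $\psi$ shows that $\det C$ divides $\Delta$ in $\Z[z,z^{-1}]$. Hence $\det C=\pm1$, and the $m_T$ form a basis of $M$ and of every $R\otimes M$.
\end{proof}

The brackets $\brkone$ in $m$ correspond to the edges of $\sG(m)$ along which the child is larger than the parent. So we also recover Liu's refinement of Theorem \ref{main1}: the monomials with exactly $i$ brackets $\brkone$ span a free submodule of $\Lie_2(n)$, whose rank is the number of trees in $\cR(X)$ with $i$ such edges.

\section{Concluding remarks and questions}\label{questions}

The span of $\cR(X)$ in $A$ is the multilinear part of the free pre-Lie algebra \cite{cl}. Under \eqref{hyp}, Sections \ref{span} and \ref{indep} show that $\varphi$ maps $\Lie_2(n)$ isomorphically onto it. This explains why the two have the same rank. They are different as representations of the symmetric group, already for $n=2$ over $\mathbb Q$. Indeed, $\varphi$ commutes with a permutation of the letters only if the $t_i$ are permuted as well.

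\begin{ques}
Can the characters of $\Lie_2(n)$ computed in \cite{dk1} be derived from $\varphi$, by treating the $t_i$ as variables?
\end{ques}

Our spanning argument uses that two roots supply two brackets, and that these span the whole family. This fails for three or more compatible brackets, a case studied in \cite{gd} by poset methods.

\begin{ques}
Is there an equally short way to find the ranks for three or more compatible brackets?
\end{ques}

\end{document}
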